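\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Ground states of Choquard equations with a potential under Berestycki--Lions assumptions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem
\[
 -\ep^2\Delta u+V(x)u=\ep^{-\alpha}(I_\alpha*F(u))f(u),\qquad u\in H^1(\R^N),
\]
where $N\ge3$, $\alpha\in(0,N)$, $I_\alpha$ is the Riesz potential and $f=F'$ satisfies conditions of Berestycki--Lions type. Tang and Chen obtained ground state solutions for small $\ep$ and for $\ep=1$. We derive their three existence theorems, with unchanged hypotheses, from one short mountain pass argument. Each of their conditions on $\nabla V$ makes the quadratic part of the energy grow more slowly under dilations than the nonlocal part, and this gives a bounded Palais--Smale sequence for the energy itself. Neither the monotonicity trick nor a minimization on the Poho\v zaev manifold is needed.
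\end{abstract}

\section{Introduction}

This paper concerns the singularly perturbed Choquard equation
\begin{equation}\label{Pe}
 -\ep^2\Delta u+V(x)u=\ep^{-\alpha}(I_\alpha*F(u))f(u),\qquad u\in H^1(\R^N),
\end{equation}
and its special case $\ep=1$,
\begin{equation}\label{P1}
 -\Delta u+V(x)u=(I_\alpha*F(u))f(u),\qquad u\in H^1(\R^N).
\end{equation}
Here $N\ge3$, $\alpha\in(0,N)$, $F(t)=\int_0^tf(\tau)\,\mathrm d\tau$ and
$I_\alpha(x)=\frac{\Gamma((N-\alpha)/2)}{\Gamma(\alpha/2)2^\alpha\pi^{N/2}}|x|^{\alpha-N}$.
The standing assumptions are:
\begin{itemize}
\item[(V1)] $V\in\mathcal C(\R^N,[0,\infty))$ has a limit $V_\infty\in(0,\infty)$ as $|x|\to\infty$;
\item[(F1)] $f\in\mathcal C(\R,\R)$ and $|f(t)t|\le \mathcal C_0\big(|t|^{(N+\alpha)/N}+|t|^{(N+\alpha)/(N-2)}\big)$ on $\R$ for some $\mathcal C_0>0$;
\item[(F2)] $F(t)=o(|t|^{(N+\alpha)/N})$ as $t\to0$, and $F(t)=o(|t|^{(N+\alpha)/(N-2)})$ as $|t|\to\infty$;
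\item[(F3)] $F(s_0)\neq0$ for some $s_0>0$.
\end{itemize}
The weak solutions of \eqref{P1} are the critical points of the $\mathcal C^1$ functional $\I=\frac12(Q-D)$ on $H^1(\R^N)$, where
\[
 Q(u)=\int_{\R^N}\big(|\nabla u|^2+V(x)u^2\big)\dx,\qquad D(u)=\int_{\R^N}(I_\alpha*F(u))F(u)\dx .
\]
Let $\K$ be the set of nonzero critical points of $\I$. A \emph{least energy solution} is a minimizer of $\I$ on $\K$, and the term has the corresponding meaning for \eqref{Pe}.

Conditions (F1)--(F3) are the nonlocal analogue of those of Berestycki and Lions \cite{BL}. They are due to Moroz and Van Schaftingen \cite{MS}, who found a least energy solution of \eqref{P1} for constant $V$ by Jeanjean's scaling method \cite{Je97}. Semiclassical states for more special nonlinearities were constructed in \cite{WW,MS2,CT}, among other works. Tang and Chen \cite{TC} treated variable potentials under (F1)--(F3) alone. We recall their three main results (Theorems 1.1, 1.6 and 1.9 there), keeping their labels for the hypotheses.

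The first result uses the conditions
\begin{itemize}
\item[(V2)] $V\le V_\infty$ on $\R^N$;
\item[(V3)] $V\in\mathcal C^1$, and for some $\theta\in[0,1)$ and every $x\ne0$ the function
\[
 h_x(t):=\frac{NV(tx)+\nabla V(tx)\cdot(tx)}{t^\alpha}+\frac{(N-2)^3\theta}{4t^{\alpha+2}|x|^2}
\]
is nonincreasing on $(0,\infty)$.
\end{itemize}
Write $u_t(x)=u(x/t)$ and
\begin{gather*}
 \Po(u)=\frac{N-2}2\|\nabla u\|_2^2+\frac12\int_{\R^N}\big[NV+\nabla V\cdot x\big]u^2\dx-\frac{N+\alpha}2D(u),\\
 \M=\{u\in H^1(\R^N)\setminus\{0\}:\Po(u)=0\},\qquad \Lambda=\{u\in H^1(\R^N):D(u)>0\}.
\end{gather*}

\begin{theorem}\label{thm1}
Assume {\rm(V1)--(V3)} and {\rm(F1)--(F3)}. Then \eqref{P1} has a least energy solution $\bar u$, and
$\I(\bar u)=\inf_{\M}\I=\inf_{u\in\Lambda}\max_{t>0}\I(u_t)>0$.
\end{theorem}

Constant potentials are allowed here, so Corollary 1.2 and Theorem 1.3 of \cite{TC} are included. In the second result, (V3) is replaced by
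\begin{itemize}
\item[(V4)] $V\in\mathcal C^1$, and for some $\theta'\in(0,1)$ and $\bar R\ge0$ one has $\nabla V(x)\cdot x\le\frac{(N-2)^2}{2|x|^2}$ if $0<|x|<\bar R$, and $\nabla V(x)\cdot x\le\theta'\alpha V(x)$ if $|x|\ge\bar R$.
\end{itemize}

\begin{theorem}\label{thm2}
Assume {\rm(V1), (V2), (V4)} and {\rm(F1)--(F3)}. Then \eqref{P1} has a least energy solution.
\end{theorem}

The third result is semiclassical. It combines Rabinowitz's condition \cite{Ra} with a one-sided bound on $\nabla V$:
\begin{itemize}
\item[(V5)] $0<V(x_0)=\min_{\R^N}V<V_\infty$ for some $x_0\in\R^N$;
\item[(V6)] $V\in\mathcal C^1$ and $\nabla V(x)\cdot x\le\theta''\alpha V(x)$ on $\R^N$ for some $\theta''\in(0,1)$.
\end{itemize}

\begin{theorem}\label{thm3}
Assume {\rm(V1), (V5), (V6)} and {\rm(F1)--(F3)}. Then \eqref{Pe} has a least energy solution for every $\ep\in(0,\ep_0]$, where $\ep_0>0$ is given by \eqref{eps0} and depends only on $N,\alpha,V$ and $F$.
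\end{theorem}

In \cite{TC}, Theorem \ref{thm1} is proved by minimizing $\I$ on $\M$ and showing separately that the minimizer is a critical point. The other two theorems build on this. They use the family $\frac12(Q-\lambda D)$ and its limit problems, the Jeanjean--Toland form \cite{JTo} of the monotonicity trick \cite{St,Je99}, level estimates uniform in $\lambda$, a global compactness lemma quoted from \cite{JT05}, and a passage to the limit $\lambda\to1$. The monotonicity trick is also the tool in the later papers \cite{DLY,Ma}; see \cite{LLPT} for related existence results.

Our proof uses only $\I$ and its limit functional. Each of (V3), (V4) and (V6) implies
\begin{itemize}
\item[(V$*$)] $V\in\mathcal C^1$, $\limsup_{|x|\to\infty}\nabla V(x)\cdot x<\alpha V_\infty$, and for some $0\le\mu<(N-2)^2/4$,
\[
 \nabla V(x)\cdot x\le\alpha V(x)+\frac{(\alpha+2)\mu}{|x|^2},\qquad\forall\,x\ne0 .
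\]
\end{itemize}
This condition gives $Q(u_t)\le t^{N+\alpha-\sigma}Q(u)$ for $t\ge1$ and some $\sigma>0$, whereas $D(u_t)=t^{N+\alpha}D(u)$. Hence a slight dilation of an almost optimal mountain pass path has its top inside a fixed ball, and $\I$ has a bounded Palais--Smale ((PS) for short) sequence. One compactness lemma then gives an existence criterion, Proposition \ref{crit}. The criterion also solves the limit problem, and each theorem follows by testing it on a single path.

The individual devices have known sources. Guida and Rolando \cite{GR} obtained bounded (PS) sequences in an abstract setting from scaling maps and the deformation lemma, and Lemma \ref{bps} is an instance of their method. What we add is that the hypotheses of \cite{TC} supply the necessary scaling inequality, and that all three theorems then reduce to one criterion. Lemma \ref{comp} is a weak form of the usual decomposition of (PS) sequences \cite{Li,JT05,JL}, which retains only an inequality for the energy. The path $t\mapsto w_t$ through a solution of the limit problem goes back to \cite{JT03} and is also the test path in \cite{TC}. The basic estimates for $D$ and the Poho\v zaev computation follow \cite{MS}. Since \cite{TC} states the Poho\v zaev identity for variable $V$ without proof, we include one; its regularity step uses lifting by a contraction, as in \cite{CL}. No result of \cite{TC} is used, nor is the existence theorem of \cite{MS}.

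We use the following notation.
\begin{itemize}
\item[$\spadesuit$] $\|\cdot\|$ and $\|\cdot\|_r$ are the usual norms of $H^1=H^1(\R^N)$ and $L^r=L^r(\R^N)$. Integrals with no domain indicated are over $\R^N$.
\item[$\spadesuit$] $2^*=\frac{2N}{N-2}$, $s=\frac{2N}{N+\alpha}$ and $q=\frac{\alpha+2}{N-2}$, so that $(q+1)s=2^*$.
\item[$\spadesuit$] $Q^\infty,\I^\infty,\K^\infty$ denote $Q,\I,\K$ for the constant potential $V_\infty$. We put $m=\inf_\K\I$ and $m^\infty=\inf_{\K^\infty}\I^\infty$.
\item[$\spadesuit$] $\mathbf 1_E$ is the indicator function of $E$, and $C$ is a positive constant that may change from line to line.
\end{itemize}

Section 2 establishes the criterion. Theorems \ref{thm1} and \ref{thm2} are deduced in Section 3, and Theorem \ref{thm3} in Section 4.

\section{An existence criterion for \eqref{P1}}

In this section (V1), (V$*$) and (F1)--(F3) are in force. The constant $V_\infty$ satisfies (V1) and (V$*$), so every statement also applies to $\I^\infty$.

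Besides standard linear elliptic theory, we use Hardy's inequality $\frac{(N-2)^2}4\int u^2|x|^{-2}\dx\le\|\nabla u\|_2^2$ and three textbook results.
\begin{itemize}
\item[(A)] \emph{Hardy--Littlewood--Sobolev inequality} \cite[Theorem 4.3]{LL}. If $0<\beta<N$, $1<a<N/\beta$ and $1/r=1/a-\beta/N$, then $\|I_\beta*g\|_r\le C\|g\|_a$. In particular $|\int(I_\alpha*g)h\dx|\le C\|g\|_s\|h\|_s$.
\item[(B)] \emph{Lions' lemma} \cite[Lemma 1.21]{Wi}. If $2<p<2^*$, $\{u_n\}$ is bounded in $H^1$ and $\|u_n\|_p\not\to0$, then along a subsequence $u_n(\cdot+y_n)\rightharpoonup w\ne0$ for suitable $y_n\in\R^N$.
\item[(C)] \emph{Deformation lemma} \cite[Lemma 2.3]{Wi}. Let $S\subset H^1$, $c\in\R$ and $\delta>0$. Suppose that $\|\I'(u)\|\ge8\delta$ whenever $|\I(u)-c|\le2\delta$ and $\operatorname{dist}(u,S)\le2$. Then there is a continuous $\eta:H^1\to H^1$ such that $\I\circ\eta\le\I$, $\eta(u)=u$ if $|\I(u)-c|>2\delta$, and $\I(\eta(u))\le c-\delta$ if $u\in S$ and $\I(u)\le c+\delta$.
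\end{itemize}

Hardy's inequality controls $\int u^2\dx$ over any ball, so
\begin{equation}\label{Z}
 Z\ge0,\quad\liminf_{|x|\to\infty}Z(x)>0\quad\Longrightarrow\quad\|u\|^2\le C\Big(\|\nabla u\|_2^2+\int Zu^2\dx\Big).
\end{equation}
In particular $Q^{1/2}$ is an equivalent norm on $H^1$. Define
\[
 \Gamma=\{\gamma\in\mathcal C([0,1],H^1):\gamma(0)=0,\ \I(\gamma(1))<0\},\qquad c=\inf_{\gamma\in\Gamma}\max_{[0,1]}\I\circ\gamma .
\]

\begin{lemma}\label{geom}
There is $\rho>0$ such that $Q>\rho$ on $\K$. Moreover $\Lambda\neq\emptyset$, and $0<c\le\max_{t>0}\I(u_t)$ for every $u\in\Lambda$.
\end{lemma}

\begin{proof}
By (F1) and Sobolev's inequality,
\begin{equation}\label{growth}
 \|F(u)\|_s+\|f(u)u\|_s\le C\big(\|u\|^{(N+\alpha)/N}+\|u\|^{(N+\alpha)/(N-2)}\big).
\end{equation}
So by (A) there is $\rho>0$ such that $|D(u)|+|D'(u)u|\le\frac12Q(u)$ whenever $Q(u)\le\rho$. This gives $Q>\rho$ on $\K$. It also shows that every path in $\Gamma$ meets $\{Q=\rho\}$, where $\I\ge\rho/4$; thus $c>0$.

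The functional $D$ is continuous on $L^2\cap L^{2^*}$ and is positive at $s_0\mathbf 1_{\{|x|<1\}}$, so $\Lambda\ne\emptyset$ by density. For $u\in\Lambda$,
\begin{equation}\label{fibre}
 2\I(u_t)=t^{N-2}\|\nabla u\|_2^2+t^N\int V(tx)u^2\dx-t^{N+\alpha}D(u)
\end{equation}
tends to $-\infty$ as $t\to\infty$. The curve $t\mapsto u_t$ is continuous in $H^1$ and tends to $0$ as $t\to0$, so it provides a path in $\Gamma$.
\end{proof}

\begin{lemma}\label{dil}
There is $\sigma>0$ such that, for all $u\in H^1$ and $t\ge1$,
\begin{gather}
 \Psi(u):=(\alpha+2)\|\nabla u\|_2^2+\int[\alpha V-\nabla V\cdot x]u^2\dx\ \ge\ \sigma Q(u),\label{Psi}\\
 \I(u_t)\le t^{N+\alpha}\I(u)-\tfrac12(t^\sigma-1)Q(u_t).\label{key}
\end{gather}
\end{lemma}

\begin{proof}
By (V$*$), $\nabla V\cdot x$ is bounded above, so $\Psi$ is well defined with values in $(-\infty,\infty]$. Also by (V$*$), the function $Z=\alpha V-\nabla V\cdot x+(\alpha+2)\mu|x|^{-2}$ is admissible in \eqref{Z}. Hardy's inequality gives
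\[
 \Psi(u)\ge(\alpha+2)\Big(1-\frac{4\mu}{(N-2)^2}\Big)\|\nabla u\|_2^2+\int Zu^2\dx,
\]
and \eqref{Psi} follows. For $u\in\mathcal C_c^\infty$ we have
\[
 t\frac{\mathrm d}{\mathrm dt}Q(u_t)=(N+\alpha)Q(u_t)-\Psi(u_t)\le(N+\alpha-\sigma)Q(u_t).
\]
Hence $t^\sigma Q(u_t)\le t^{N+\alpha}Q(u)$ for $t\ge1$, and this extends to $u\in H^1$ by density. Since $D(u_t)=t^{N+\alpha}D(u)$, this inequality is \eqref{key}.
\end{proof}

\begin{lemma}\label{bps}
There is a bounded sequence $\{u_n\}\subset H^1$ with $\I(u_n)\to c$ and $\I'(u_n)\to0$.
\end{lemma}

\begin{proof}
Let
\[
 L=\sup_{1<t\le2}\frac{2c\,(t^{N+\alpha+1}-1)}{t^\sigma-1}<\infty,\qquad S=\{u\in H^1:Q(u)\le L\}.
\]
Take $t\in(1,2]$ so close to $1$ that $\delta:=c\,(t^{N+\alpha+1}-1)<c/2$. Choose $\gamma\in\Gamma$ with $\max\I\circ\gamma\le tc$, and set $\tilde\gamma(\tau)=(\gamma(\tau))_t$. By \eqref{key}, $\tilde\gamma\in\Gamma$ and
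\[
 \I(u)\le c+\delta-\tfrac12(t^\sigma-1)Q(u),\qquad\forall\,u\in\tilde\gamma([0,1]).
\]
Thus $\I\le c+\delta$ on $\tilde\gamma$, and the points of $\tilde\gamma$ at which $\I\ge c$ lie in $S$. If the hypothesis of (C) held, then $\eta\circ\tilde\gamma$ would be a path in $\Gamma$ along which $\I<c$, contrary to the definition of $c$. So some $u$ satisfies $\operatorname{dist}(u,S)\le2$, $|\I(u)-c|\le2\delta$ and $\|\I'(u)\|<8\delta$. Now let $t\to1$.
\end{proof}

\begin{lemma}\label{poh}
Every critical point $u$ of $\I$ satisfies $\Po(u)=0$ and
\begin{equation}\label{coer}
 \I(u)\ge\frac{\sigma}{2(N+\alpha)}Q(u).
\end{equation}
\end{lemma}

\begin{proof}
Since $2(N+\alpha)\I=\Psi+2\Po$, the bound \eqref{coer} follows from $\Po(u)=0$ and \eqref{Psi}.

\emph{Step 1: regularity.} For $M\ge1$ let $E=\{|u|>M\}$, a set of finite measure, and let $v=|u|\mathbf 1_E$. In this step $C$ does not depend on $M$. On $E$ we have $|f(u)|\le Cv^q$ and $|F(u)|\le Cv^{q+1}$. By H\"older's inequality, $I_\alpha*g$ is bounded if $g\in L^s\cap L^a$ with $a>N/\alpha$. This applies to $g=|F(u)|(1-\mathbf 1_E)\in L^s\cap L^\infty$, so
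\begin{equation}\label{U}
 I_\alpha*|F(u)|\le C_M+C\,I_\alpha*v^{q+1}.
\end{equation}
Kato's inequality, together with $V\ge0$ and $q<2^*-1$, now gives
\[
 -\Delta(|u|-M)_+\le\mathbf 1_E\,(I_\alpha*|F(u)|)\,|f(u)|\le C_M'\mathbf 1_E+v^{2^*-1}+Cv^q\,I_\alpha*v^{q+1}.
\]
The right side lies in $L^{2N/(N+2)}$, and $v=M\mathbf 1_E+(|u|-M)_+$. The weak maximum principle therefore yields $v\le b+Av$, where
\[
 b=M\mathbf 1_E+C_M'\,I_2*\mathbf 1_E,\qquad A\varphi=I_2*\big[v^{2^*-2}\varphi+Cv^q\,I_\alpha*(v^q\varphi)\big].
\]
Let $r$ be $2^*$ or $2^*N/\alpha$. In both cases $b\in L^r$ and $\frac{\alpha-2}{2N}<\frac1r\le\frac{N-2}{2N}$. Since $v^{2^*-2}\in L^{N/2}$ and $v^q\in L^{2N/(\alpha+2)}$, H\"older's inequality and (A) give
\[
 \|A\varphi\|_r\le C\big(\|v\|_{2^*}^{2^*-2}+\|v\|_{2^*}^{2q}\big)\|\varphi\|_r .
\]
Fix $M$ so large that $A$ has norm at most $\frac12$ on both spaces. As $A$ preserves order and $A^jv\to0$ in $L^{2^*}$, iteration gives $v\le\sum_{j\ge0}A^jb\in L^{2^*N/\alpha}$. So $v^{q+1}\in L^s\cap L^{sN/\alpha}$, and $I_\alpha*|F(u)|$ is bounded by \eqref{U}. Consequently $|\Delta u|\le C'(1+|u|+|u|^q)$ for some $C'$. As $q<2^*-1$, the usual subcritical bootstrap gives $u\in W^{2,a}_{\rm loc}$ for all $a<\infty$, and in particular $u\in\mathcal C^1$.

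\emph{Step 2: the identity.} Let $\chi\in\mathcal C_c^\infty$ be radial, nonincreasing and equal to $1$ near $0$, and put $X(x)=\chi(x/R)x$. We test \eqref{P1} with $X\cdot\nabla u$. Writing $g=F(u)$ and integrating by parts, we find that the three terms are
\begin{align*}
 \int\nabla u\cdot\nabla(X\cdot\nabla u)\dx&=\int\Big[\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_ju-\tfrac12|\nabla u|^2\dv X\Big]\dx,\\
 \int Vu\,X\cdot\nabla u\dx&=-\frac12\int\big[V\dv X+\chi(x/R)\,\nabla V\cdot x\big]u^2\dx,\\
 \int(I_\alpha*g)\,X\cdot\nabla g\dx&=-\frac12\iint H(x,y)I_\alpha(x-y)g(x)g(y)\dx\,\mathrm dy,
\end{align*}
where
\[
 H(x,y)=\dv X(x)+\dv X(y)-(N-\alpha)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
For the third formula, replace $|z|^{\alpha-N}$ by $(|z|^2+\kappa)^{(\alpha-N)/2}$, integrate by parts, symmetrize in $x$ and $y$, and let $\kappa\downarrow0$ by dominated convergence.

As $R\to\infty$, the derivatives $\partial_iX_j$ stay bounded and tend to $\delta_{ij}$, while $H$ stays bounded and tends to $N+\alpha$. We pass to the limit by monotone convergence in the term with $\nabla V\cdot x$, which is bounded above, and by dominated convergence in the others. This shows that $(\nabla V\cdot x)u^2\in L^1$ and $\Po(u)=0$.
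\end{proof}

From now on we fix $p\in(2,2^*)$.

\begin{lemma}\label{unif}
On bounded subsets of $H^1$, the maps $u\mapsto F(u)\in L^s$ and $u\mapsto D(u)$ are uniformly continuous with respect to the $L^p$ distance.
\end{lemma}

\begin{proof}
Let $\omega(a,b)=a^2+b^2+|a|^{2^*}+|b|^{2^*}$. By (F2), the quotient $|F(a)-F(b)|^s/\omega(a,b)$ tends to $0$ as $(a,b)\to0$ and as $|(a,b)|\to\infty$. For $\delta>0$, the set where it is at least $\delta$ is thus compact and disjoint from the diagonal. Hence
\[
 |F(a)-F(b)|^s\le\delta\,\omega(a,b)+C_\delta|a-b|^p,\qquad\forall\,a,b\in\R .
\]
Integrating proves the first claim. The second follows from it by (A) and \eqref{growth}.
\end{proof}

\begin{lemma}\label{comp}
Let $\{u_n\}\subset H^1$ be bounded, with $\I(u_n)\to d>0$ and $\I'(u_n)\to0$. Then there is $w\in\K$ with $\I(w)\le d$, or there is $w\in\K^\infty$ with $\I^\infty(w)\le d$.
\end{lemma}

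\begin{proof}
Consider a subsequence and points $y_n^0=0,y_n^1,\dots,y_n^l$ such that
\begin{equation}\label{fam}
 |y_n^j-y_n^k|\to\infty\ \ (j\ne k),\qquad u_n(\cdot+y_n^k)\rightharpoonup w^k,\qquad w^1,\dots,w^l\neq0 .
\end{equation}
Such a choice exists with $l=0$. We may assume that the translates also converge a.e.

We claim that $\I'(w^0)=0$ and $w^1,\dots,w^l\in\K^\infty$. Let $v_n=u_n(\cdot+y_n^k)$ and $\varphi\in\mathcal C_c^\infty$. Then $F(v_n)\rightharpoonup F(w^k)$ in $L^s$ by \eqref{growth}. Also $f(v_n)\varphi\to f(w^k)\varphi$ in $L^s$ by Rellich's theorem, because $|f(t)|\le C(1+|t|^q)$ and $qs<2^*$. The claim follows from (A) and (V1) on passing to the limit in $\I'(u_n)\varphi(\cdot-y_n^k)\to0$.

Put $z_n=\sum_{k=0}^lw^k(\cdot-y_n^k)$. For each $k$, both $u_n(\cdot+y_n^k)$ and $z_n(\cdot+y_n^k)$ converge weakly to $w^k$. So, by (V1), both $Q(z_n)$ and the $Q$-inner product of $u_n$ with $z_n$ tend to $Q(w^0)+\sum_{k\ge1}Q^\infty(w^k)$. Expanding $Q(u_n-z_n)\ge0$, we get
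\begin{equation}\label{Qsum}
 \liminf_{n\to\infty}Q(u_n)\ge Q(w^0)+\sum_{k=1}^lQ^\infty(w^k).
\end{equation}
By Lemma \ref{geom} for $\I^\infty$, this bounds $l$. We fix a choice in \eqref{fam} with $l$ maximal.

Then $\|u_n-z_n\|_p\to0$. Otherwise (B) gives $(u_n-z_n)(\cdot+y_n)\rightharpoonup w\ne0$ along a subsequence. Since $(u_n-z_n)(\cdot+y_n^k)\rightharpoonup0$, we must have $|y_n-y_n^k|\to\infty$ for every $k$. Thus $u_n(\cdot+y_n)\rightharpoonup w$, which contradicts maximality.

If $\varphi^0,\dots,\varphi^l\in\mathcal C_c^\infty$, then $D\big(\sum_k\varphi^k(\cdot-y_n^k)\big)\to\sum_kD(\varphi^k)$, because the supports move apart and $I_\alpha$ vanishes at infinity. Letting $\varphi^k\to w^k$ in $H^1$ and using Lemma \ref{unif}, we obtain $D(u_n)\to\sum_kD(w^k)$. With \eqref{Qsum} this gives
\[
 d\ge\I(w^0)+\sum_{k=1}^l\I^\infty(w^k).
\]
Every term on the right is nonnegative by \eqref{coer}, so any nonzero $w^k$ has the required property. Finally, if $l=0$ and $w^0=0$, then $F(u_n)\to0$ in $L^s$ by Lemma \ref{unif}. By (A) and \eqref{growth}, $D(u_n)\to0$ and $Q(u_n)=\int(I_\alpha*F(u_n))f(u_n)u_n\dx+o(1)\to0$, contradicting $d>0$.
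\end{proof}

\begin{proposition}\label{crit}
If $V\equiv V_\infty$ or $c<m^\infty$, then \eqref{P1} has a least energy solution and $0<m\le c$.
\end{proposition}

\begin{proof}
Under either hypothesis, Lemma \ref{comp} with $d\le c$ produces a point of $\K$ with energy at most $d$. Applied to the sequence of Lemma \ref{bps}, it shows that $\K\ne\emptyset$ and $m\le c$. By \eqref{coer} and Lemma \ref{geom}, $m>0$ and a minimizing sequence in $\K$ is bounded. Applied to that sequence, Lemma \ref{comp} shows that $m$ is attained.
\end{proof}

In particular $m^\infty>0$ is attained. For the rest of the paper, $w$ denotes a minimizer of $\I^\infty$ on $\K^\infty$. By \eqref{fibre}, the function $t^{1-N-\alpha}\frac{\mathrm d}{\mathrm dt}\I^\infty(w_t)$ is strictly decreasing, and by Lemma \ref{poh} it vanishes at $t=1$. Therefore
\begin{equation}\label{w}
 w\in\Lambda,\qquad\I^\infty(w_t)<\I^\infty(w)=m^\infty,\quad\forall\,t\ne1 .
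\end{equation}

\section{Ground state and least energy solutions for \eqref{P1}}

In this section we verify the criterion under (V2) and deduce Theorems \ref{thm1} and \ref{thm2}.

\begin{lemma}\label{below}
Assume {\rm(V1), (V2), (V$*$)} and {\rm(F1)--(F3)}. Then \eqref{P1} has a least energy solution and $0<m\le c$.
\end{lemma}

\begin{proof}
By Proposition \ref{crit} we may suppose that $V\not\equiv V_\infty$. After translating $w$ we have $\int(V_\infty-V)w^2\dx>0$. Then $\I(w_t)\le\I^\infty(w_t)\le m^\infty$ for all $t>0$. The first inequality is strict for $t=1$, and the second is strict for $t\ne1$ by \eqref{w}. Hence $c\le\max_{t>0}\I(w_t)<m^\infty$, and Proposition \ref{crit} applies.
\end{proof}

\begin{lemma}\label{V3}
Assume {\rm(V1)} and {\rm(V3)}. Then {\rm(V$*$)} holds with $\mu=\theta(N-2)^2/4$, and $\nabla V\cdot x$ is bounded.
\end{lemma}

\begin{proof}
For $x\ne0$ let $G(t)=t^NV(tx)+\mu t^{N-2}|x|^{-2}\ge0$. Then $G'(t)=t^{N+\alpha-1}h_x(t)$, so (V3) gives
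\[
 NV(x)+\nabla V(x)\cdot x+\frac{(N-2)\mu}{|x|^2}=h_x(1)\le(N+\alpha)\frac{G(1)-G(\tau)}{1-\tau^{N+\alpha}},\qquad 0\le\tau<1 .
\]
For $\tau=0$ this is the pointwise inequality in (V$*$). For $\tau=\frac12$, the right side tends to $(N+\alpha)V_\infty\frac{1-2^{-N}}{1-2^{-N-\alpha}}<(N+\alpha)V_\infty$ as $|x|\to\infty$, which gives the condition at infinity. Finally $h_x(1)\ge0$, since otherwise $G(t)\to-\infty$ as $t\to\infty$. So the continuous function $\nabla V\cdot x$ is also bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemmas \ref{below} and \ref{V3} give a least energy solution $\bar u$ with $0<\I(\bar u)\le c$, and $\bar u\in\M$ by Lemma \ref{poh}. For any $u\in\M$, differentiating \eqref{fibre} gives
\[
 2t^{1-N-\alpha}\frac{\mathrm d}{\mathrm dt}\I(u_t)=\frac{N-2}{t^{\alpha+2}}\Big(\|\nabla u\|_2^2-\mu\int\frac{u^2}{|x|^2}\dx\Big)+\int h_x(t)u^2\dx-(N+\alpha)D(u).
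\]
The right side is nonincreasing in $t$ by Hardy's inequality and (V3), and it equals $2\Po(u)=0$ at $t=1$. So $\I(u)=\max_{t>0}\I(u_t)$. This forces $u\in\Lambda$, since otherwise \eqref{fibre} is unbounded above. By Lemma \ref{geom},
\[
 c\le\inf_{u\in\Lambda}\max_{t>0}\I(u_t)\le\inf_\M\I\le\I(\bar u)\le c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Conditions (V1) and (V4) imply (V$*$) with $\mu=\frac{(N-2)^2}{2(\alpha+2)}<\frac{(N-2)^2}4$. Apply Lemma \ref{below}.
\end{proof}

\section{Semiclassical states for \eqref{Pe}}

It remains to prove Theorem \ref{thm3}. Let $\delta=\frac14(V_\infty-V(x_0))>0$ and $V_{\max}=\sup V$. Choose $r,R,T>0$ such that
\begin{gather}
 V(x)\le V_\infty-\delta\quad\text{for }|x-x_0|\le r,\qquad\I^\infty(w_T)<0,\label{rT}\\
 \delta\int_{|x|\le R}w^2\dx>(V_{\max}-V_\infty)\int_{|x|>R}w^2\dx,\label{R}
\end{gather}
and set
\begin{equation}\label{eps0}
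 \ep_0=\frac r{RT}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\ep\in(0,\ep_0]$. The substitution $u\mapsto u(\ep\,\cdot)$ turns \eqref{Pe} into \eqref{P1} with the potential $V(\ep x)$, and multiplies all energies by $\ep^{-N}$. This potential satisfies (V1) and (V6), hence (V$*$) with $\mu=0$, and its limit is still $V_\infty$. Let $\I^\ep$ and $c^\ep$ be the corresponding functional and mountain pass level.

Put $\gamma(0)=0$ and $\gamma(t)=w_t(\cdot-x_0/\ep)$ for $0<t\le T$. Then
\[
 \I^\ep(\gamma(t))=\I^\infty(w_t)-\frac{t^N}2\int\big[V_\infty-V(x_0+\ep tx)\big]w^2\dx .
\]
Since $\ep tR\le r$, the last integral is positive by \eqref{rT} and \eqref{R}. Thus $\I^\ep(\gamma(T))<0$, and $\I^\ep\circ\gamma<m^\infty$ on $[0,T]$ by \eqref{w}. Hence $c^\ep<m^\infty$, and Proposition \ref{crit} completes the proof.
\end{proof}

\begin{remark}
The constants $\hat r$, $R_0$ and $T$ of \cite[Section 4]{TC} satisfy \eqref{rT} and \eqref{R}, so the threshold $\hat r/(R_0T)$ found there is an admissible value of \eqref{eps0}. The proofs also give slightly more than was stated: {\rm(V$*$)} may replace {\rm(V4)} in Theorem \ref{thm2}, and Theorem \ref{thm3} uses only the inequality $V(x_0)<V_\infty$ from {\rm(V5)}.
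\end{remark}

\end{document}
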